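\documentclass[final,10pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\begin{frontmatter}

\title{The least order of a recurrence for circulant permanents:\\ A band of any number of diagonals inside a uniform matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\ge2$ we construct a system of linear recurrence relations, with coefficients polynomial in the matrix size, for the permanent of a circulant that has $k$ arbitrary adjacent diagonals and all other entries equal to one. We prove that, for generic values of the diagonals, no system or single recurrence of lower order exists. The least order is $2^{k-1}+d_k$, where $d_k$ is the degree of an explicit discriminant. It equals $4$, $10$, $28$ for $k=2,3,4$ and is asymptotic to $4^{k-1}/\sqrt{\pi k}$. The main step is a proof that the spectral curve of the rook transfer matrix is smooth and irreducible.
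\end{abstract}

\end{frontmatter}

\section{Introduction. Recurrences for circulant permanents and their order}

The permanent of a general matrix is $\sharp P$-hard to compute \cite{Valiant}, which makes structured families with exact recursive solutions valuable. One of the oldest is the circulant $\mathrm{Circ}(c_0,\dots,c_{k-1},1,\dots,1)$. Its permanent $C_n$ enumerates permutations by their numbers of hits on $k$ adjacent diagonals. For $c_0=\dots=c_{k-1}=0$ it gives the $k$-m\'enage numbers.

Kocharovsky, Kocharovsky, Martyanov and Tarasov \cite{KKMT} derived systems of recurrence relations for $C_n$ with arbitrary $c_j$ and $k=1,2,3$. Their systems have orders $2$, $4$ and $24$. They left $k\ge4$ open, and observed that the order $24$ could be lowered in general only by some hidden symmetry or identity.

That \emph{some} recurrence exists for every $k$ follows from rook theory and the transfer-matrix method \cite[\S4.7]{Stanley}. For generalized m\'enage numbers this was proved by Canfield and Wormald \cite{CW} and automated by Zeilberger \cite{Z}, who reports a recurrence of order $40$ for $k=4$. Weights do not affect the existence argument, but it says nothing about the least order. Reduction-based creative telescoping \cite{CKK,BCLS} finds minimal telescopers for individual integrals. However, a minimal telescoper need not be a minimal recurrence for the integral itself.

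More is known when the entries outside the band vanish. The recurrences then have constant coefficients \cite{Minc,GLW}. Alekseyev and Khomovsky \cite{AK} recently proved that the binomial order bound is generically sharp for banded Toeplitz determinants. For permanents they obtained the same upper bound and left its sharpness undecided.

Our goal is to determine the least order for a band of any width inside a uniform matrix. The Theorem in Section~7 shows that it is generically $d_k+2^{k-1}$, where $d_k$ is given in Definition~4 and satisfies
\[
\Bigl(1-\frac6{k-1}\Bigr)\binom{2k-2}{k-1}\le d_k\le\binom{2k-2}{k-1}.
\]
In particular, the true order for $k=3$ is $10$. As far as we know, no lower bound for general $k$ was available before. The proof also settles the generic order for banded Toeplitz permanents (Remark~4.3).

{\bf Notation.} As in \cite{KKMT}, $M_n$ denotes the permanent of an $n\times n$ matrix $M$. Throughout,
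\[
k\ge2,\qquad w=k-1,\qquad N=2^w,\qquad x_j=c_j-1,\qquad x=(x_0,\dots,x_w).
\]
When the $x_j$ are indeterminates, $K=\CC(x)$ and $\bar K$ is its algebraic closure.

\section{Definitions}

\noindent{\bf Definition 1.} Let $J$ be the $n\times n$ matrix of ones, $P$ the cyclic shift matrix, and $p(z)=\sum_jx_jz^j$. For $n\ge k$ the circulant is $C=J+p(P)$. Its straight analog $A$ has the entry $c_{j-i}$ in position $(i,j)$ if $0\le j-i\le w$, and $1$ elsewhere.

{\bf Definition 2.} A sequence $a_n$ satisfies a \emph{recurrence of order $R$} if $\sum_{i=0}^Rp_i(n)a_{n+i}=0$ for all large $n$, with polynomials $p_i$ not all zero.

{\bf Definition 3.} Let $V$ have the basis $y_S$, $S\subseteq\{0,\dots,w-1\}$, and let $V_m$ be spanned by the $y_S$ with $|S|=m$. The operator $y_j$ adds $j$ to $S$, and $\partial_j$ removes $j$ from $S$. Each gives zero when this is impossible. The operator $\Sigma$ subtracts $1$ modulo $w$ from all elements of $S$. Put
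\[
D=x_0\partial_0y_0+x_wy_0\partial_0,\qquad G=1+x_0^{-1}\sum_{j=1}^{w-1}x_jy_j\partial_0,\qquad Q=\Sigma DG .
\]
Then $Q$ preserves each $V_m$. The \emph{transfer matrix} is
\begin{equation}\label{T}
T(t;x)=Q\,(1+t\,x_0^{-1}\partial_0)(1+y_0).
\end{equation}

{\bf Definition 4.} Put
\[
F(t,\lambda;x)=\det(\lambda-T),\qquad F_m(\lambda;x)=\det\bigl((\lambda-Q)|_{V_m}\bigr).
\]
The \emph{spectral curve} is the curve $F=0$ in the $(t,\lambda)$-plane. Let $\Delta(t;x)$ be the discriminant of $F$ in $\lambda$, and let $d_k$ be its degree in $t$ for indeterminate $x$. We write $F^{(w)}$, $F_m^{(w)}$ when the width matters.

{\bf Definition 5.} Put $x^u=(x_0,ux_1,\dots,u^wx_w)$ and $\bar x=(x_0,-x_1,\dots,-x_{w-1},x_w)$. The \emph{weight} of a monomial $t^a\prod x_j^{\nu_j}$ is $\sum j\nu_j$. Let $m_1\le\dots\le m_N$ be the sizes of all the sets $S$, and let $\sigma_i=m_1+\dots+m_i$.

\section{Method: The spectral curve of the rook transfer matrix}

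We write $C_n$ as an integral of $\lambda^ne^{-t}$ over the spectral curve. Integration by parts then produces a closed system, with one unknown for each zero of $\Delta$ and one for each point above $t=0$. The main difficulty is to show that none of these unknowns is redundant, which requires the curve to be smooth and irreducible. The first lemma is the weighted form of classical rook theory \cite{Stanley,Z}.

{\bf Lemma 1.} The entries of $T$ are linear forms in $t,x$ with integer coefficients. For $n\ge1$,
\begin{equation}\label{rho}
\rho_n(t):=\tr T^n=\sum_{j=0}^nt^{n-j}\sum_{|I|=|I'|=j}\per p(P)_{I,I'},
\end{equation}
where $I,I'$ are sets of rows and columns. For $n\ge k$,
\begin{equation}\label{int}
C_n=\int_0^\infty e^{-t}\rho_n(t)\,dt,\qquad A_n=\int_0^\infty e^{-t}(T^n)_{\emptyset\emptyset}\,dt .
\end{equation}

{\bf Proof.} Place non-attacking rooks on the band row by row. Before row $i$, let $S$ be the set of $j$ for which column $i+j$ is already occupied. The row either stays empty, with weight $t$, or receives a rook in a free column $i+j$, $0\le j\le w$, with weight $x_j$. Then column $i$ is dropped and the remaining indices decrease by one. Expanding (\ref{T}) gives exactly these transitions.

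Closed walks of length $n$ correspond to $n$-periodic placements, which proves (\ref{rho}). Walks from $\emptyset$ to $\emptyset$ correspond to placements on the straight band. In the expansion of $C_n$ or $A_n$, a placement of $j$ rooks is completed by entries of $J$ in $(n-j)!=\int_0^\infty e^{-t}t^{n-j}dt$ ways. $\square$

{\bf Lemma 2.}

(a) $F$ is homogeneous of degree $N$, $F|_{\lambda=0}=\pm(x_0x_w)^{N/2}$, and $F|_{t=0}=\prod_mF_m$. The roots of $F_m(\cdot\,;x^u)$ are $u^m$ times those of $F_m(\cdot\,;x)$.

(b) The reversal $x_j\mapsto x_{w-j}$ fixes $F$ and interchanges $F_m$ with $F_{w-m}$. For $w\ge2$, with $F^{(w-1)}_{-1}=1$,
\[
F|_{x_0=0}=\lambda^{N/2}F^{(w-1)}(t,\lambda;x_1,\dots,x_w),\qquad
F_m|_{x_0=0}=\lambda^{\binom{w-1}m}F^{(w-1)}_{m-1}(\lambda;x_1,\dots,x_w).
\]

(c) (Duality.) The map $\lambda\mapsto x_0x_w/\lambda$ takes the roots of $F(t,\cdot\,;x)$ to those of $F(t,\cdot\,;\bar x)$, and the roots of $F_m(\cdot\,;x)$ to those of $F_{w-m}(\cdot\,;\bar x)$, with multiplicities.

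(d) If a monomial of weight $\omega$ and degree $a$ in $t$ occurs in the coefficient of $\lambda^{N-i}$ in $F$, then
\begin{equation}\label{weights}
\sigma_i\le\omega\le wi-\sigma_i-wa .
\end{equation}

{\bf Proof.} (a) The factors $G$, $1+tx_0^{-1}\partial_0$ and $1+y_0$ are unipotent, and $T(0;x)=Q+Qy_0$ is block triangular. Let $\|S\|$ be the sum of the elements of $S$. A transition $S\to S'$ has weight $\|S'\|-\|S\|+|S'|$. Hence
\begin{equation}\label{scale}
T(t;x^u)\ \text{ is diagonally similar to }\ \operatorname{diag}(u^{|S|})\,T(t;x).
\end{equation}

(b) The right side of (\ref{rho}) is unchanged by transposing $p(P)$ or multiplying it by a power of $P$. By (\ref{scale}), $\tr(Q|_{V_m})^n$ is the part of weight $mn$ in $\rho_n(0)$. Now apply Newton's identities.

(c) Let $\Theta$ be transposition followed by conjugation with the complementation map $y_S\mapsto y_{S^c}$. It reverses products and fixes $y_j$, $\partial_j$ and $G$. It sends $\Sigma$ to $\Sigma^{-1}$ and $D$ to $x_0x_wD^{-1}$. Since $G(x)^{-1}=G(\bar x)$, we get
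\[
x_0x_w\Theta(Q^{-1})=Q(\bar x),\qquad x_0x_w\Theta(T^{-1})=Q(\bar x)(1-tx_0^{-1}\partial_0)(1-y_0).
\]
Conjugation by $\operatorname{diag}((-1)^{|S|})$ turns the last operator into $T(t;\bar x)$.

(d) Up to sign, the coefficient is the sum of the principal minors of order $i$. So (\ref{scale}) gives $\omega\ge\sigma_i$. Reversal replaces $\omega$ by $w(i-a)-\omega$, which gives the other inequality. $\square$

{\bf Lemma 3.} Let $v$ be a valuation of $\bar K$ extending the order of vanishing at $x_0=0$. Then $\binom{w-1}{m-1}$ roots of $F_m$ have $v=0$, and the other $\binom{w-1}m$ have $v=1$. The polynomials $F_m$ are distinct and irreducible over $K$. In particular $\Delta(0;x)\ne0$.

{\bf Proof.} The case $w=1$ is clear, since $F_0=\lambda-x_0$ and $F_w=\lambda-x_w$. Let $w\ge2$. Lemma~2(b) counts the roots with $v=0$. Applied to $F_{w-m}(\cdot\,;\bar x)$ and combined with duality, it counts those with $v=1$. The two counts add up to $\binom wm$.

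Let $0<m<w$, and let $H$ be a monic irreducible factor of $F_m$, of degree $e$. It is homogeneous in degree, and also in weight if $\lambda$ is given the weight $m$. Its constant term divides a power of $x_0x_w$, so it is a multiple of $x_0^ax_w^b$ with $a+b=e$ and $wb=me$. Thus $H$ has exactly $b>0$ roots with $v=0$. By induction $F^{(w-1)}_{m-1}$ is irreducible, so it divides $H|_{x_0=0}$. Hence $b=\binom{w-1}{m-1}$ and $e=\binom wm$. Finally, the $F_m$ are distinct because $\tr Q|_{V_m}=x_m$. $\square$

\section{A system of recurrence relations for a band of any width}

Let the $x_j$ lie in a field $\Bbbk$ of characteristic zero, with $x_0x_w\ne0$ and $\Delta\not\equiv0$. Put
\[
d=\deg_t\Delta,\qquad \cO=\Bbbk[t,\lambda]/(F),\qquad \Omega=F_\lambda^{-1}\cO ,
\]
where $F_\lambda=\partial F/\partial\lambda$. The element $\lambda$ is a unit of $\cO$. The norm of $F_\lambda$ is $\pm\Delta$, so $\dim_\Bbbk\Omega/\cO=d$.

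Let $\Tr$ denote the sum over the $N$ roots $\lambda$ of $F$. By Euler's formula, $\Tr(g/F_\lambda)$ is the coefficient of $\lambda^{N-1}$ in the remainder of $g$ modulo $F$, so it is a polynomial in $t$. For $f\in\Omega$ and $g\in\cO$ put
\[
\langle f\rangle_n=\int_0^\infty e^{-t}\Tr(\lambda^nf)\,dt,\qquad [g]_n=\Tr(\lambda^ng)\big|_{t=0},
\]
where the integral means the substitution $t^j\mapsto j!$. By (\ref{int}),
\begin{equation}\label{CA}
C_n=\langle1\rangle_n,\qquad A_n=\bigl\langle\operatorname{adj}(\lambda-T)_{\emptyset\emptyset}/F_\lambda\bigr\rangle_n .
\end{equation}
Both arguments are nonzero, the second because its numerator is monic of degree $N-1$.

A prime denotes $d/dt$ along the curve, so that $\lambda'=-F_t/F_\lambda$. Put $\vartheta=\lambda'/\lambda$ and $\delta g=g'+n\vartheta g$. The operator $\delta$ maps $\cO[n]$ into $\Omega[n]$. Integration by parts gives
\begin{equation}\label{parts}
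\langle g\rangle_n=[g]_n+\langle\delta g\rangle_n\qquad(g\in\cO).
\end{equation}

Let $\deg f$ be the largest degree in $t$ among the $N$ Puiseux expansions of $f$ at $t=\infty$. We treat $n$ as a constant, so that $\deg\delta g\le\deg g-1$. A nonzero $g\in\cO$ has $\deg g\ge0$. Otherwise the coefficients of its characteristic polynomial over $\Bbbk[t]$ would vanish, and $\cO$ has no nonzero nilpotents. Hence the degrees of the nonzero elements of $\Omega$ form a discrete set that is bounded below.

Choose $f_1,\dots,f_d\in\Omega$ successively, each of the least degree among the elements independent of its predecessors modulo $\cO$. Every $f\in\Omega$ then splits uniquely as
\begin{equation}\label{split}
f=\pi f+\eta f,\qquad \pi f\in\operatorname{span}(f_1,\dots,f_d),\quad \eta f\in\cO .
\end{equation}
By the choice of the $f_i$, both parts have degree at most $\deg f$.

{\bf Proposition 1.} The vector
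\[
{\bf v}_n=\bigl(\langle f_1\rangle_n,\dots,\langle f_d\rangle_n,\ \rho_n(0),\dots,\rho_{n+N-1}(0)\bigr)
\]
satisfies a system ${\bf v}_{n+1}={\bf M}(n){\bf v}_n$ of order $d+N$, where ${\bf M}$ is polynomial in $n$. For each $f\in\Omega$, the sequence $\langle f\rangle_n$ is a $\Bbbk[n]$-linear combination of the entries of ${\bf v}_n$. For \emph{all} complex $c_0,\dots,c_{k-1}$, each of $C_n$ and $A_n$ satisfies a recurrence of order at most $d_k+N$.

{\bf Proof.} By (\ref{parts}) and (\ref{split}), $\langle f\rangle_n=\langle\pi f\rangle_n+[\eta f]_n+\langle\delta\eta f\rangle_n$. The operator $\delta\eta$ lowers the degree by at least one. Iteration therefore gives the finite sum
\begin{equation}\label{reduce}
\langle f\rangle_n=\sum_{j\ge0}\Bigl(\bigl\langle\pi(\delta\eta)^jf\bigr\rangle_n+\bigl[\eta(\delta\eta)^jf\bigr]_n\Bigr).
\end{equation}
If $g(0,\lambda)=\sum_{l<N}g_l\lambda^l$, then $[g]_n=\sum_lg_l\,\rho_{n+l}(0)$. So the right side of (\ref{reduce}) is a $\Bbbk[n]$-combination of the entries of ${\bf v}_n$.

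Since $\langle f_i\rangle_{n+1}=\langle\lambda f_i\rangle_n$, Eq.~(\ref{reduce}) with $f=\lambda f_i$ gives the first $d$ rows of ${\bf M}$. The remaining rows express the recurrence for $\rho_n(0)$ with characteristic polynomial $F(0,\lambda;x)$.

It follows that $\langle f\rangle_n,\dots,\langle f\rangle_{n+d+N}$ are linearly dependent over $\Bbbk[n]$. Take $\Bbbk=K$, as Lemma~3 allows. We obtain a recurrence for $C_n$ or $A_n$ with coefficients in $\CC[n,x]$, valid identically in $x$. Given a complex point $x$, restrict this recurrence to a line through the point on which the coefficients do not all vanish identically. Divide by the largest common power of the parameter of the line, and set the parameter to zero. $\square$

{\bf Remark 1.1.} Eq.~(\ref{reduce}) is a reduction of Hermite type, in the spirit of \cite{CKK,BCLS}. The resulting system involves no division by polynomials in $n$. For fixed $k$ it computes $C_n$ in $O(n)$ arithmetic operations.

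\section{The degree of the discriminant and the central binomial coefficient}

\noindent{\bf Proposition 2.} We have $d_2=2$, $d_3=6$, $d_4=20$, and in general
\begin{equation}\label{dk}
\Bigl(1-\frac6w\Bigr)\binom{2w}w\le d_k\le\binom{2w}w .
\end{equation}

{\bf Proof.} \emph{Upper bound.} Put $\alpha_i=1-2m_i/w$. These numbers are nonincreasing and have sum zero. By (\ref{weights}), the coefficient of $\lambda^{N-i}$ in $F$ has degree at most $\alpha_1+\dots+\alpha_i$ in $t$. This bound is concave in $i$. Order the roots $\lambda_i$ by decreasing degree at $t=\infty$. The Newton polygon then gives $\deg(\lambda_1\cdots\lambda_i)\le\alpha_1+\dots+\alpha_i$. Hence
\begin{equation}\label{sum}
d_k\le2\sum_{i<j}\deg\lambda_i\le2\sum_{i<j}\alpha_i=\sum_{i<j}(\alpha_i-\alpha_j)=\frac2w\sum_{r\ge1}r\binom{2w}{w+r}=\binom{2w}w .
\end{equation}
For $w=1$, $\Delta=(t+x_0+x_1)^2-4x_0x_1$. For $w=2$, Eq.~(\ref{F3}) in the Appendix shows that the roots have the distinct leading terms $t$, $\pm\sqrt{x_0x_2}$ and $x_0x_2/t$. Thus $d_2=2$ and $d_3=6$.

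\emph{Lower bound.} Let $w\ge3$. We pass to characteristic two, where permanents are determinants. Let $\mathbb L$ be an algebraic closure of $\bar{\mathbb F}_2((1/t))$, with the degree function normalized by $\deg t=1$. Since $\Delta\in\mathbb Z[t,x]$, we have $d_k\ge\deg\Delta(t;x)$ for every $x\in\mathbb L^{w+1}$ with all $\deg x_j\le0$. We construct a suitable $x$ by prescribing the eigenvalues of $T$.

The roots $Z_1^0,\dots,Z_w^0$ of $Z^w+Z^{w-1}+t^2$ have degree $2/w$. The derivative of this polynomial is $Z^{w-1}$ for odd $w$ and $Z^{w-2}$ for even $w$. Thus $\sum_{j\ne i}\deg(1-Z_j^0/Z_i^0)$ equals $0$ or $-2/w$, respectively, and every term is nonpositive.

Let $z_i^0$ be the solution of $z+1/z=Z_i^0$ of degree $2/w$. Put
\[
z_i=z_i^0(1+\xi_it^{-2}),\qquad z_S=\prod_{i\in S}z_i,\qquad \epsilon(S,S')=-\deg(1-z_S/z_{S'}),
\]
where $\xi_i\in\bar{\mathbb F}_2$ and $S,S'\subseteq\{1,\dots,w\}$ have equal size. Since $z_i/Z_i^0-1$ has degree less than $-2/w$,
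\begin{equation}\label{swap}
\epsilon(S,S')\le2/w\quad\text{if }|S\triangle S'|=2,
\end{equation}
and this value is $0$ for odd $w$. The perturbation multiplies $z_S/z_{S'}$ by $1+t^{-2}\sum_{i\in S\triangle S'}\xi_i+\cdots$. Choosing $(\xi_i)$ outside finitely many hyperplanes, we ensure that $\epsilon(S,S')\le2$ for all $S\ne S'$.

Put $Z_i=z_i+1/z_i$. Then $\deg(Z_i/Z_i^0-1)\le-2$, so the monic polynomial $t^2+\prod_i(Z+Z_i)$ has coefficients of degree at most zero. Its roots can therefore be written as $\zeta_i^2+\zeta_i^{-2}$ with $\deg\zeta_i=0$. Define $x$ by $p(z)=\prod_i(\zeta_iz+\zeta_i^{-1})$. Then $\deg x_j\le0$ and
\[
t^2+p(z)p(1/z)=\prod_i(z+1/z+Z_i).
\]
In characteristic two, Eq.~(\ref{rho}) and the Cauchy--Binet formula give
\[
\rho_n^2=\det\bigl(t^2+p(P)p(P^{-1})\bigr)=\prod_i(z_i^n+z_i^{-n}).
\]
Hence $\rho_n=\sum_S\lambda_S^n$ for all $n\ge1$, where $\lambda_S=z_S\prod_iz_i^{-1/2}$. The $N$ values $\lambda_S$ are distinct and nonzero. By the linear independence of geometric progressions, they are the eigenvalues of $T$. Their degrees are $2|S|/w-1$, so the sum in (\ref{sum}) gives
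\[
\deg\Delta(t;x)=\binom{2w}w-\sum_{S\ne S',\ |S|=|S'|}\epsilon(S,S'),
\]
where the pairs are ordered. For $w=3$ every term vanishes, so $d_4=20$.

In general, fix $S$ of size $m$, $0<m<w$, and consider the sets $S'$ with $\epsilon(S,S')>2/w$. By (\ref{swap}) and the ultrametric inequality, no two of them have a common $(m-1)$-subset or lie in a common $(m+1)$-set. As in Johnson's bound for constant-weight codes, their number is at most
\[
\binom wm\Big/\max(m+1,\,w-m+1)\le\frac2w\binom wm .
\]
There are at most $\binom{2w}w$ pairs in all. At most a fraction $2/w$ of that number have $\epsilon>2/w$, and each of these has $\epsilon\le2$. So the sum of the $\epsilon(S,S')$ is at most $(2/w+4/w)\binom{2w}w$. $\square$

\section{The spectral curve of a generic band is smooth and irreducible}

Regard $F$ as a polynomial on the space $\CC^{w+3}$ of all $(t,\lambda,x)$. Let $\cZ_w$ be the union of the irreducible components of $\{F=0,\ dF=0\}$ that have codimension at most two. It is a closed cone. By Lemma~2, it is invariant under reversal, and its part with $\lambda x_0x_w\ne0$ is invariant under duality. Moreover, for $w\ge2$,
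\begin{equation}\label{restrict}
\cZ_w\cap\{x_0=0,\ \lambda\ne0\}\subseteq\cZ_{w-1}.
\end{equation}
Indeed, each component of the left side has codimension at most two in the hyperplane $x_0=0$, and $F^{(w-1)}$ vanishes on it together with its differential.

We show that $\cZ_w$ misses the points where two of the $F_m$ have a common root. We begin with the pair $F_0,F_w$, and then reduce all other pairs to it.

{\bf Lemma 4.} The subspace $\Lambda=\{t=0,\ \lambda=x_0=x_w\}$ is not contained in $\cZ_w$.

{\bf Proof.} For $w=1$ we have $F_t=-\lambda$. Let $w\ge2$. Consider the point of $\Lambda$ with $\lambda=x_0=x_w=1$, $x_1=-\beta$, and all other $x_j=0$. There $Q=\Sigma(1-\beta y_1\partial_0)$. We first solve
\begin{equation}\label{chain}
v_0=y_\emptyset,\qquad v_m=Q(v_m+y_0v_{m-1}),\quad v_m\in V_m\quad(1\le m\le w-1).
\end{equation}
Encode sets by binary words, and let $v(s)$ be the coefficient of the word $s$ in $\sum_mv_m$. For words $r$ of length $w-2$, Eq.~(\ref{chain}) reads
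\begin{align*}
v(0r0)&=v(00r), & v(0r1)&=v(00r)+v(10r),\\
v(1r1)&=v(01r)+v(11r), & v(1r0)&=v(01r)-\beta\,[v(00r)+v(10r)].
\end{align*}
The two equations with a constant word on the left are omitted. Replace the bracket by $v(0r1)$. Put $v(0s)=\beta^{-|s|}a(s)$ and $v(1s)=-\beta^{-|s|}b(s)$, where $|s|$ is the number of ones. The system becomes $a(0\cdots0)=1$ together with
\begin{align*}
a(r0)&=a(0r), & b(0r)&=a(0r)-\beta^{-1}a(r1),\\
b(1r)&=a(1r)+b(r1), & a(r1)&=b(r0)+\beta^{-1}a(1r).
\end{align*}

At $\beta^{-1}=0$ this system is triangular. To find $a(s)$, rotate $s$ until it ends with a one; the result is a value of $b$ at a word with fewer ones. To find $b(s)$, rotate $s$ until it begins with a zero, adding up values of $a$ along the way. All the values obtained are positive. So for large $\beta$ the system is nonsingular and $a(1\cdots1)\ne0$. Fix such a $\beta$. Then $1-Q$ is invertible on $V_1,\dots,V_{w-1}$, and
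\[
\gamma_+:=\bigl(y_0\,\Gamma\,y_0\cdots\Gamma\,y_0\bigr)_{\mathrm{full},\emptyset}=v(01\cdots1)\ne0 .
\]
Here $\Gamma=(1-Q)^{-1}Q$, there are $w$ factors $y_0$, and ``full'' is the set $\{0,\dots,w-1\}$.

Transposition followed by the reflection $j\mapsto-j\pmod w$ fixes this particular $Q$ and sends $y_0$ to $\partial_0$. Therefore
\[
\gamma_-:=\bigl(\partial_0\,\Gamma\,\partial_0\cdots\Gamma\,\partial_0\bigr)_{\emptyset,\mathrm{full}}=\gamma_+ .
\]

The matrix $T$ is block tridiagonal. Its raising part is $Qy_0$, its lowering part is $tQ\partial_0/x_0$, and its diagonal part is $Q+O(t)$. Near our point, take the Schur complement of $\lambda-T$ on $V_0\oplus V_w$. Its diagonal entries are $\phi_0=\lambda-x_0+O(t)$ and $\phi_w=\lambda-x_w+O(t)$. One off-diagonal entry equals $-\gamma_+$ at the point. The other is $t^w$ times an analytic function that equals $-\gamma_-$ at the point, as is seen by conjugating with $\operatorname{diag}(t^{|S|})$.

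Thus $F$ is a unit times $\phi_0\phi_w-\gamma t^w$, where $\gamma$ is a nonvanishing analytic function. The functions $t,\phi_0/\gamma,\phi_w$ are part of a local coordinate system. The singular set is therefore locally contained in their common zero set, which has codimension three. $\square$

By Lemmas 2(a) and 3, a multiple root of $F(0,\cdot\,;x^u)$ with $u\in\bar K^*$ has the form
\[
\mu=u^m\lambda=u^{m'}\tilde\lambda,\qquad m<m',\qquad F_m(\lambda;x)=F_{m'}(\tilde\lambda;x)=0 .
\]
We call $(0,\mu,x^u)$ a \emph{crossing point}. Up to scaling and renaming of the indeterminates, reversal and duality take crossing points to crossing points.

{\bf Lemma 5.} No crossing point lies in $\cZ_w$.

{\bf Proof.} If $(m,m')=(0,w)$, the crossing point is a generic point of $\Lambda$, and Lemma~4 applies. This covers $w=1$. Let $w\ge2$, $(m,m')\ne(0,w)$, and argue by induction on $w$.

Suppose that $v(\lambda)=v(\tilde\lambda)=0$ for some valuation $v$ as in Lemma~3. Then $v(u)=0$. By Lemma~2(b), the residue of our point, scaled by $1/u$, is a crossing point for the band $(x_1,\dots,x_w)$. By induction and (\ref{restrict}), this residue is not in $\cZ_w$. Since $\cZ_w$ is closed, the point itself is not in $\cZ_w$. If $v(\lambda)=v(\tilde\lambda)=1$, apply duality first. Reversal handles the valuations over $x_w=0$ in the same way.

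By Lemma~3, the only remaining case is that $v(\lambda\tilde\lambda)=1$ for every valuation over $x_0=0$ and every valuation over $x_w=0$. Now $\lambda$ and $\tilde\lambda$ are integral over $\CC[x]$. So the minimal polynomial of $\kappa=\lambda\tilde\lambda/(x_0x_w)$ has coefficients in $\CC[x]$. These coefficients are homogeneous of degree zero, and hence $\kappa\in\CC^*$.

As $F_m$ and $F_{m'}$ are irreducible, $\lambda\mapsto\kappa x_0x_w/\lambda$ is a bijection between their roots. Thus $m'=w-m$ and $0<m<w/2$. By duality, the roots of $F_m(\cdot\,;x)$ are $\kappa$ times those of $F_m(\cdot\,;\bar x)$. The sum of the squares of the roots of $F_m(\cdot\,;x)$ is the part of weight $2m$ in
\[
\rho_2(0)=(x_0+x_2+\cdots)^2+(x_1+x_3+\cdots)^2 .
\]
It contains $x_m^2$, which is unchanged by $x\mapsto\bar x$, and $2x_0x_{2m}$, which changes sign. So $\kappa^2=1$ and $\kappa^2=-1$, and the remaining case cannot occur. $\square$

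{\bf Proposition 3.} Over $\bar K$, the spectral curve is smooth and irreducible.

{\bf Proof.} Suppose that it is singular. Let $u$ be a new indeterminate. The entries of $x^u$ are algebraically independent over $\CC$, so the curve $F(t,\lambda;x^u)=0$ also has a singular point $(t,\lambda)$. Its coordinates are algebraic over $\CC(x^u)$. Differentiating $F=0$ with respect to the entries of $x^u$ shows that the whole differential $dF$ vanishes there. The point $(t,\lambda,x^u)$ has transcendence degree $w+1$, so it lies in $\cZ_w$.

Let $v$ be a place of the function field $\bar K(u,t,\lambda)$ over $\bar K$. If $v(u)\ne0$, the roots of $F(0,\cdot\,;x^u)$ are the products of $u^m$ with the roots of $F_m$, and they have distinct leading terms by Lemma~3. The Newton polygon of this polynomial has the ordinates
\[
\sigma_i\,v(u)\ \text{ if } v(u)>0,\qquad (wi-\sigma_i)\,v(u)\ \text{ if } v(u)<0 .
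\]
By (\ref{weights}), all the terms of $F(t,\cdot\,;x^u)$ that contain $t$ lie strictly above this polygon in each of the two cases
\[
\text{(i) } v(u)<0,\ v(t)\ge0;\qquad\qquad\text{(ii) } v(u)>0,\ v(t)>0 .
\]
In either case the leading terms of the roots remain distinct, which contradicts $F_\lambda=0$.

Since (i) is impossible, $t$ has a pole. Hence it also has a zero. Since (i) and (ii) are impossible, $v(u)=0$ at that zero. The residue of $(t,\lambda,x^u)$ is then a crossing point in $\cZ_w$, contrary to Lemma~5. This proves smoothness.

If $F=H_1H_2$ were a nontrivial factorization in $\CC[t,\lambda,x]$, each $H_i|_{t=0}$ would be a product of some of the $F_m$. The set $\{H_1=H_2=0\}\subseteq\cZ_w$ would then contain a crossing point. So the curve is irreducible over $K$. It has the smooth $K$-rational point $(0,x_0)$, so it is irreducible over $\bar K$. $\square$

\section{The least order of a recurrence for a band of $k$ diagonals and the $k$-m\'enage numbers}

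Call $x\in\CC^k$ \emph{generic} if $x_0x_w\Delta(0;x)\ne0$, $\deg_t\Delta(t;x)=d_k$, and the spectral curve is smooth and irreducible. These conditions are constructible. By Lemma~3 and Proposition~3, they hold outside a proper algebraic subset of $\CC^k$.

{\bf Theorem.} Let $k\ge2$ and $r_k=d_k+2^{k-1}$. For all complex $c_0,\dots,c_{k-1}$, the permanents $C_n$ and $A_n$ satisfy recurrences of order at most $r_k$. For generic values, neither satisfies a recurrence of lower order. Moreover,
\[
r_2=4,\quad r_3=10,\quad r_4=28,\qquad
r_k=\bigl(1+O(1/k)\bigr)\binom{2k-2}{k-1}\sim\frac{4^{k-1}}{\sqrt{\pi k}} .
\]

{\bf Proof of the Theorem.} The upper bound and the values of $r_k$ follow from Propositions 1 and 2. Fix a generic $x$ and a nonzero $f_*\in\Omega$. In view of (\ref{CA}), it suffices to show that $\langle f_*\rangle_n$ has no recurrence of order less than $d_k+N$.

Let $X$ be the spectral curve. Then $\cO$ is its ring of regular functions, and $\Omega\,dt$ is its space of regular differentials. The function $t$ has $N$ simple zeros $(0,\mu_i)$, with distinct nonzero $\mu_i$. Put $\nabla g=\delta g-g$, so that
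\[
d(g\lambda^ne^{-t})=(\nabla g)\,\lambda^ne^{-t}dt .
\]
Consider the $\CC(n)$-vector space
\[
\cM=\bigl(\Omega\otimes\CC(n)\bigr)\big/\nabla\bigl(t\cO\otimes\CC(n)\bigr).
\]
It is a relative twisted de Rham cohomology group, of the kind used in the algebraic theory of Mellin transforms \cite{LS}. The shift $f(n)\mapsto\lambda f(n+1)$ commutes with $\nabla$ and acts bijectively on $\cM$.

\emph{Step 1: $\dim\cM\ge d_k+N$.} If $\nabla g$ lies in the span of the $f_i$, then $g=\eta\delta g$. Comparing degrees gives $g=0$. The elements $1,\lambda,\dots,\lambda^{N-1}$ form a basis of $\cO/t\cO$. It follows that $f_1,\dots,f_{d_k}$ and $\nabla\lambda^l$, $0\le l<N$, are linearly independent in $\cM$.

\emph{Step 2: the elements $\lambda^if_*$, $i\in\mathbb Z$, span $\cM$.} Let $I$ be the set of $f\in\Omega$ whose class lies in their span. It is a nonzero $\CC[\lambda^{\pm1}]$-module. Since $\nabla g=n\vartheta g+g'-g$,
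\begin{equation}\label{closure}
g\in t\cO,\quad\vartheta g\in I\qquad\Longrightarrow\qquad g'-g\in I .
\end{equation}

We first show that $I$ spans the function field $\CC(X)$ over $\CC(\lambda)$. Let $W$ be the $\CC(\lambda)$-span of $\vartheta^{-1}I$. For $h\in W$, choose a nonzero $\chi\in\CC[\lambda]$ with $\chi h\in t\cO$ and $\vartheta\chi h\in I$. Applying (\ref{closure}) to $g=\chi h$ gives $(h'-h)/\vartheta\in W$. This means that $e^{-t}W$ is stable under $d/d\lambda$.

Take a basis $h_1,\dots,h_s$ of $W$. The vector $(h_ie^{-t})$ solves a linear differential system of size $s$ over $\CC(\lambda)$. So does each of its branches, which correspond to the roots $t_1(\lambda),\dots,t_e(\lambda)$ of $F$, where $e=[\CC(X):\CC(\lambda)]$.

No difference $t_i-t_j$ with $i\ne j$ is constant. Otherwise the irreducible polynomial $F$ would be invariant under a translation of $t$, and hence independent of $t$, whereas $\tr T=t+\sum x_j$. So $t_i-t_j$ has a pole, and $e^{t_i-t_j}$ is not algebraic. By the usual argument of differentiating a shortest relation, the functions $e^{-t_j}$ are linearly independent over the algebraic functions. Thus the $e$ solutions are independent. Hence $s\ge e$ and $W=\CC(X)$.

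Now let $X^*$ be the set of points of the smooth completion of $X$ at which $\lambda\ne0,\infty$. It is an affine curve, finite over $\CC^*$, and it consists of $X$ and possibly some poles of $t$. For a divisor $E$ on $X^*$ put
\[
\Omega(E)=\{f\in\CC(X):\ \ord_a(f\,dt)\ge E(a)\ \text{for all }a\in X^*\}.
\]
The module $\Omega(0)$ is finitely generated over $\CC[\lambda^{\pm1}]$. Hence $\chi\Omega(0)\subseteq I$ for some nonzero $\chi\in\CC[\lambda]$, that is, $\Omega(E)\subseteq I$ for some $E\ge0$.

Suppose that $\Omega(E)\subseteq I$, with $E\ge0$ on $X$. Let $a\in X^*$ be either a point of $X$ with $E(a)\ge1$, in which case put $l=0$, or a pole of $t$ of order $l$. Choose a function $g$ that is regular on $X^*\setminus\{a\}$ and has $\ord_ag=E(a)+l$. Require also that $g$ vanish to high order at all other points of $X^*$ that are zeros or poles of $t$ or lie in the support of $E$.

Then $g\in t\cO$. Also $\vartheta g\in\Omega(E)$, because $d\lambda/\lambda$ is regular on $X^*$. By (\ref{closure}), $g'-g\in I$. The differential $dg-g\,dt$ has order exactly $E(a)-1$ at $a$, and order at least $E$ elsewhere. As $\Omega(E-a)/\Omega(E)$ is one-dimensional, we get $\Omega(E-a)\subseteq I$. Repeating this step, we reach every element of $\Omega$. So $I=\Omega$.

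\emph{Step 3: a recurrence gives a relation in $\cM$.} Suppose that $\sum_{i=0}^Rp_i(n)\langle f_*\rangle_{n+i}=0$ for large $n$, with $p_0p_R\ne0$. Put $L=\sum_ip_i(n)\lambda^if_*$. Division with remainder in the variable $n$ gives
\[
L=\nabla g+\psi,\qquad g\in\CC(X)[n],\quad\psi\in\CC(X).
\]

As $t\to\infty$, the matrix $T/t$ tends to a matrix with eigenvalues $1,0,\dots,0$. So one root is $\lambda_1=t+O(1)$, a Laurent series in $1/t$, and the other roots are $o(t)$. Choose a large $\tau$ such that, on $[\tau,\infty)$, all branches of $\lambda,g,\psi$ are regular and $|\lambda_i|\le t/2$ for $i>1$. For some constant $B$,
\[
0=\langle L\rangle_n=\sum_{i=1}^N\int_\tau^\infty e^{-t}\lambda_i^n\,\psi(t,\lambda_i)\,dt+O(B^n).
\]
The terms with $i>1$ are $O(2^{-n}n^{O(1)}n!)$.

Suppose $\psi\ne0$. Since $X$ is irreducible, $\psi$ does not vanish identically on the first branch. There
\[
e^{-t}\psi\,dt=c\,\lambda^j\bigl(1+O(1/\lambda)\bigr)e^{-\lambda}d\lambda,\qquad c\ne0,\ j\in\mathbb Z .
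\]
Moving the contour to the real $\lambda$-axis shows that the first term is asymptotic to $c\,(n+j)!$. This is a contradiction, so $\psi=0$.

A pole of $g$ on $X$ would produce a pole of $(\nabla g)\,dt=L\,dt$. Hence $g\in\cO[n]$, and (\ref{parts}) gives
\[
0=\langle\nabla g\rangle_n=-\sum_ig(0,\mu_i)\,\mu_i^n .
\]
The coefficients $g(0,\mu_i)$ are polynomials in $n$, and the $\mu_i$ are distinct and nonzero. So all these coefficients vanish. Thus $g\in t\cO[n]$, and $L=0$ in $\cM$.

Shifting this relation in both directions shows that $f_*,\dots,\lambda^{R-1}f_*$ span all the $\lambda^if_*$. By Steps 1 and 2, $R\ge d_k+N$. $\square$

{\bf Remark 4.1.} Any first-order linear system of dimension $R$ over $\CC(n)$ that produces $C_n$ implies a recurrence of order at most $R$. So for generic values the system of Proposition~1 is the smallest possible. The system of \cite{KKMT} has the least order for $k=2$. For $k=3$ its order $24$ can be lowered to $10$ and no further.

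{\bf Remark 4.2.} Setting all $c_j=0$, we find that the circular and the straight $k$-m\'enage numbers satisfy recurrences of order at most $\binom{2k-2}{k-1}+2^{k-1}$. For $k=4$ this gives $28$, compared with the order $40$ reported in \cite{Z}. We do not bound the degrees of the coefficients, which are quadratic in \cite{Z}.

{\bf Remark 4.3.} Consider the Toeplitz matrix with diagonals $x_0,\dots,x_w$, of which $m$ lie below the main one, and with zeros elsewhere. Its permanent is the diagonal entry of $Q^n$ at $S=\{0,\dots,m-1\}$. This nonzero sequence is annihilated by $F_m$, which is irreducible by Lemma~3. So its least recurrence with constant coefficients generically has order exactly $\binom wm$. Thus the bound for permanents in \cite[Theorem~3.1]{AK} is sharp.

\section{Conclusions}

The permanent of a uniform circulant with a band of $k$ arbitrary diagonals is governed by one plane curve. For generic entries, the least order of a recurrence is the number of finite ramification points of this curve over the $t$-line, counted with multiplicity, plus the number of its sheets. The order grows like $4^{k-1}/\sqrt{\pi k}$. No choice of auxiliary matrices with defects can therefore give a linear system of order $(4-\varepsilon)^k$ for large $k$.

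Two questions remain open. For $k\ge5$, the number $d_k$ is determined by Definition~4 and estimated by (\ref{dk}), but we have no closed formula for it. Also, our lower bound does not cover special values such as the m\'enage point $c_j=0$, where the order can drop.

\section*{Appendix: The system of order ten for $k=3$}

Put $q=x_0x_2$, $s=x_0+x_2$ and $b=x_1$. Expanding the $4\times4$ determinant gives
\begin{equation}\label{F3}
F=(\lambda-x_0)(\lambda-x_2)(\lambda^2-b\lambda-q)-t\lambda(\lambda^2-q).
\end{equation}
Assume that $h=bq(x_0-x_2)^2\ne0$. Then $\lambda^2-q$ is a unit of $\cO$, and
\[
\frac{dt}{d\lambda}=\frac{(\lambda^2-q)^3-b\lambda^2(s\lambda^2-4q\lambda+sq)}{\lambda^2(\lambda^2-q)^2}.
\]
Let $Y_n=\langle\lambda'/(\lambda^2-q)^2\rangle_n$. Eq.~(\ref{parts}) with $g=1$ and the identity $1=\lambda'\,dt/d\lambda$ give, respectively,
\begin{align*}
C_n&=\rho_n(0)+n\,(Y_{n+3}-2qY_{n+1}+q^2Y_{n-1}),\\
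Y_{n+4}&=C_n+(3q+bs)Y_{n+2}-4bq\,Y_{n+1}-q(3q-bs)Y_n+q^3Y_{n-2}.
\end{align*}
Here $C_1$ and $C_2$ are defined by (\ref{int}). The term $\rho_n(0)$ is the sum of the $n$-th powers of $x_0$, $x_2$ and the two roots of $\lambda^2-b\lambda-q$. Residues at $\lambda=\pm\sqrt q$ and Euler's formula give the initial values
\[
Y_{-1}=-2/h,\quad Y_0=-s/h,\quad Y_1=qY_{-1},\quad Y_2=qY_0,\quad Y_3=qY_1,\quad Y_4=qY_2+1 .
\]
Applying the two equations in turn for $n=1,2,\dots$ produces all $C_n$. The system has order six in $Y_n$ and order four in $\rho_n(0)$.

\begin{thebibliography}{99}

\bibitem{Valiant} L.G. Valiant, The complexity of computing the permanent, Theor. Comput. Sci. \textbf{8} (1979) 189--201.

\bibitem{KKMT} V.V. Kocharovsky, Vl.V. Kocharovsky, V.Yu. Martyanov, S.V. Tarasov, Exact recursive calculation of circulant permanents: A band of different diagonals inside a uniform matrix, arXiv:2109.01740 (2021).

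\bibitem{Stanley} R.P. Stanley, Enumerative Combinatorics, v.1, Cambridge Univ. Press, 2012.

\bibitem{CW} E.R. Canfield, N.C. Wormald, M\'enage numbers, bijections and P-recursiveness, Discrete Math. \textbf{63} (1987) 117--129.

\bibitem{Z} D. Zeilberger, Automatic enumeration of generalized m\'enage numbers, arXiv:1401.1089 (2014).

\bibitem{CKK} S. Chen, M. Kauers, C. Koutschan, Reduction-based creative telescoping for algebraic functions, arXiv:1602.00424 (2016).

\bibitem{BCLS} A. Bostan, F. Chyzak, P. Lairez, B. Salvy, Generalized Hermite reduction, creative telescoping and definite integration of D-finite functions, arXiv:1805.03445 (2018).

\bibitem{Minc} H. Minc, Permanental compounds and permanents of (0,1) circulants, Linear Algebra Appl. \textbf{86} (1987) 11--42.

\bibitem{GLW} M.J. Golin, Y.C. Leung, Y. Wang, Permanents of circulants: a transfer matrix approach, arXiv:0708.0907 (2007).

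\bibitem{AK} M.A. Alekseyev, D.I. Khomovsky, Constructive recurrences for determinants and permanents of banded Toeplitz matrices, arXiv:2609.13674 (2026).

\bibitem{LS} F. Loeser, C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, Comment. Math. Helv. \textbf{66} (1991) 458--503.

\end{thebibliography}
\end{document}
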